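# $N=4$ Super-Toda Lattices, Their Classification and Their Heavenly Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The affine superalgebras $sl(2n|2n)^{(1)}$ are known to carry Toda lattices with $N=1$ and $N=2$ supersymmetry. We show that for every $n\ge2$ they also carry a lattice with $N=4$, that is $(4,4)$, supersymmetry. The extra supersymmetries are linear, act site by site and close off shell. The lattice has an action and a Lax pair with spectral parameter. It belongs to a family of models of twisted multiplets labelled by bipartite graphs. Each model is proved to be a super-Toda system for an explicit Cartan matrix, and all cases of finite growth are classified. They correspond to $sl$, $osp$, three affine series and $D(2,1;\alpha)$, with the $N=4$ Liouville equation as the $sl(2|2)$ member. The continuum limit is a $(2+1)$-dimensional heavenly equation which keeps the local $N=4$ supersymmetry, the action and a Lax pair. A ${\bf Z}_2$ coset preserving all supersymmetries is also given.

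## 1 Introduction

The heavenly equation $\partial_+\partial_-\varphi+\partial_\tau^2e^\varphi=0$ describes self-dual gravity with a rotational symmetry [1] and is the continuum limit of the two-dimensional Toda lattice. Its $N=1$ and $N=2$ extensions were obtained in [2] and [3]. Here $N$ counts the supersymmetries in each light-cone direction.

Kuznetsova, Popowicz and Toppan [4] derived four classes of lattices and heavenly equations from the $sl(2n|2n)^{(1)}$ series. All have $N\le2$, and making their superfields quaternionic did not raise this number. They asked whether an integrable $N=4$ equation exists in $2+1$ dimensions. They also asked whether the $N=4$ Liouville equation is a super-Toda system for some Cartan matrix.

The situation in the literature is the following.

- The abelian super-Toda lattices reach $N=2$ [5, 6]. The "$N=4$ Toda chains" of [7] are their one-dimensional reductions and generalizations of these, with four supercharges in total.
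- Local $N=4$ supersymmetry is realized in the Liouville equation of Ivanov and Krivonos [8], built on $su(1,1|2)$, and in the related models of [9].
- The Pohlmeyer-reduced superstrings have $N=4$ or $N=8$, but their transformations are nonlocal [10].
- Ivanov and Sutulin [11] determined the mass terms allowed for twisted multiplets [12], including a bilinear term for two multiplets of dual types. Whether massive deformations of this kind give further integrable $(4,4)$ theories was asked in [13].

We know of no earlier two-dimensional Toda lattice of arbitrary length with local $N=4$ supersymmetry.

In this paper we construct such lattices and classify them. The basic example is
$$D_-(q_j^{-1}D_+q_j)=\bar q_j\,(q_{j+1}-q_{j-1}),\tag{1.1}$$
where the $q_j$ are invertible quaternionic $N=1$ superfields. For commuting $q_j$ the products $\bar q_jq_{j+1}$ obey the $N=2$ lattice of [4]. Thus the variables to be made quaternionic are the *factors* of the Toda exponentials. Algebraically, the purely fermionic Dynkin diagram is replaced by one in which bosonic and fermionic dots alternate.

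The multiplets and their couplings are those of [8, 11, 12], and the Lax pairs have the non-abelian form of Leznov and Saveliev [14]. We claim no novelty for the models with one or two multiplets. What is new is the identification of the superalgebra behind an arbitrary coupling, the classification, and the resulting lattices. Two analogous phenomena should be mentioned. Passing to $2\times2$ matrices enhances $N=2$ to $N=4$ in higher-spin algebras [15], and chains with alternating levels and multiplet types occur in $N=4$ Chern–Simons theory [16].

The paper is organized as follows. Section 2 determines the $N=4$ models. Section 3 gives their Lax pairs and the classification. Section 4 treats the $sl(2n|2n)^{(1)}$ lattices and their continuum limit. Section 5 contains the coset and the dimensional reduction. The Conclusions state the limits of the results.

## 2 The $N=4$ super-Toda models

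We work in $N=1$ superspace, with
$$D_\pm=\frac{\partial}{\partial\theta_\pm}+\theta_\pm\partial_\pm,\qquad Q_\pm=\frac{\partial}{\partial\theta_\pm}-\theta_\pm\partial_\pm .$$

Let us first see why abelian systems are not enough. Consider $D_+D_-\Phi_j=e^{\phi_j}$, with $\phi_j=\sum_i\Phi_iA_{ij}$, where the columns of $A$ are distinct and nonzero. For a constant matrix $C$, the variation $\delta\Phi=\epsilon\,CD_+\Phi$ is a symmetry only if
$$-\epsilon\sum_lC_{jl}\,e^{\phi_l}D_+\phi_l=e^{\phi_j}\delta\phi_j .$$
The exponentials are independent, so $C$ is diagonal. Two invertible diagonal matrices never anticommute. Transformations of this form therefore give at most $N=2$.

For quaternions we write $\langle x,y\rangle={\rm Re}(\bar xy)$ and $|x|^2=\bar xx$. The bar acts on the quaternionic units only. Complex coefficients are allowed throughout. In that case quaternions are $2\times2$ matrices, with $\bar x={\rm tr}\,x-x$ and $|x|^2=\det x$.

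Take bosonic superfields $q_1,\dots,q_r$, nonzero levels $k_j$ and a superpotential $W(q)$ on a connected domain. The action is
$$S=\sum_jk_jS_0[q_j]-\int d^2x\,d^2\theta\;W .\tag{2.1}$$
Here $S_0$ is the $N=1$ Wess–Zumino–Witten action on ${\bf R}_+\times SU(2)$ [17], normalized by
$$\delta S_0=\int d^2x\,d^2\theta\,\langle\delta q,P[q]\rangle,\qquad P[q]=\bar q^{\,-1}D_-(q^{-1}D_+q).$$
The equations of motion are
$$k_jP[q_j]=\nabla_jW .\tag{2.2}$$

Choose signs $s_j,t_j=\pm1$, which label the four types of twisted multiplet. For an imaginary quaternion $u$ and an odd parameter $\epsilon$, set
$$\delta^+q_j=\epsilon\,s_j\,(D_+q_j)\,u,\qquad \delta^-q_j=\epsilon\,t_j\,u\,D_-q_j .\tag{2.3}$$
Since $u_1u_2+u_2u_1=-2\langle u_1,u_2\rangle$, and left and right multiplications commute,
$$[\delta_1^\pm,\delta_2^\pm]=-2\epsilon_1\epsilon_2\langle u_1,u_2\rangle\,\partial_\pm,\qquad[\delta^+_1,\delta^-_2]=0 .$$
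The transformations (2.3) also commute with $\epsilon Q_\pm$. Together they realize the $(4,4)$ algebra without use of the equations of motion.

The next statement is the version, for these kinetic terms and any number of multiplets, of the analysis of mass terms in [11]. We include a direct proof.

**Proposition 1.** *Equations (2.2) are invariant under (2.3) if and only if, up to a constant,*
$$W=\tfrac12\sum_{j,l}K_{jl}\langle q_j,q_l\rangle+\sum_j\langle c_j,q_j\rangle ,\tag{2.4}$$
*where the $c_j$ are constant quaternions and $K$ is a constant symmetric scalar matrix with $K_{jl}=0$ unless $s_j=-s_l$ and $t_j=-t_l$. The action is then invariant too.*

*Proof.* We first show that $P[q]$ transforms with the signs opposite to those of $q$:
$$\begin{aligned}\delta q=\epsilon(D_+q)u\ &\Longrightarrow\ \delta P=-\epsilon(D_+P)u,\\ \delta q=\epsilon\,uD_-q\ &\Longrightarrow\ \delta P=-\epsilon\,uD_-P .\end{aligned}\tag{2.5}$$
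Put $J=q^{-1}D_+q$ and $G=D_-J=\bar qP$. In the first case $q^{-1}\delta q=\epsilon Ju$, so
$$\delta J=-\epsilon\,[(D_+J)u+J^2u+JuJ],$$
$$\delta G=\epsilon\,[-(D_+G)u+(GJ-JG)u+GuJ-JuG].$$
Moreover $\delta\bar q=-\epsilon u\bar J\bar q$ and $D_+G=\bar JG+\bar qD_+P$. Hence
$$\bar q\,\big(\delta P+\epsilon(D_+P)u\big)=\epsilon\,\big[G(Ju+uJ)-(J+\bar J)Gu+(u\bar J-Ju)G\big].$$
The right side vanishes, because
$$Ju+uJ=(J+\bar J)u-2\langle J,u\rangle,\qquad u\bar J-Ju=2\langle J,u\rangle,$$
and $J+\bar J$ is a scalar.

For the second case, write $P[q]=|q|^{-2}(D_-D_+q-D_-q\,q^{-1}D_+q)$. Its conjugate is $-P[\bar q]$ with $D_+$ and $D_-$ interchanged. Conjugating the first case therefore gives the second.

Now let $E_j=k_jP[q_j]-\nabla_jW$, let $H_{jl}$ be the $4\times4$ blocks of the Hessian of $W$, and let $R_u$ be right multiplication by $u$. By (2.5),
$$\delta^+E_j=-\epsilon s_j(D_+E_j)u-\epsilon\sum_l\big(s_jR_uH_{jl}+s_lH_{jl}R_u\big)D_+q_l .$$
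The equations of motion do not constrain $q$ and $D_+q$ at a point. Invariance is thus equivalent to $s_jR_uH_{jl}+s_lH_{jl}R_u=0$ for all $u$. The variation $\delta^-$ gives the same condition with $t_j$ and left multiplications.

If $s_j=s_l$, then $H_{jl}$ anticommutes with the right multiplications by all three imaginary units. The third of these is, up to sign, the product of the first two, so $H_{jl}=0$. The same holds if $t_j=t_l$. In the remaining case $H_{jl}$ commutes with all left and right multiplications, so it is a scalar $K_{jl}$. Among any three indices two have the same $s$, so all third derivatives of $W$ vanish. This gives (2.4), which conversely satisfies the conditions.

Finally, the integrand of $\delta^+S_0[q_j]$ is
$$\epsilon s_j\langle Ju,D_-J\rangle=-\tfrac12\epsilon s_jD_-\langle Ju,J\rangle .$$
For $s_j=-s_l$ one has $\delta^+\langle q_j,q_l\rangle=\epsilon s_jD_+\langle q_ju,q_l\rangle$. The linear terms also vary by a total derivative, and $\delta^-$ is treated by conjugation. ∎

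A model is therefore described by a bipartite graph $\Gamma$, with a vertex for each $q_j$ and an edge wherever $K_{jl}\ne0$. We assume $\Gamma$ connected. We also attach to the vertex $j$ as many *legs* as the rank of the $2\times2$ matrix $c_j$. A nonzero real quaternion has rank two, while rank one occurs for complex or split quaternions. The *valency* of a vertex is its number of edges and legs.

## 3 The Lax pairs and the models of finite growth

Associate with $\Gamma$ an even simple root $\beta_j$ for each vertex and an odd simple root $\alpha$ for each edge and each leg. The symmetric Cartan matrix $A$ is the matrix of scalar products
$$(\beta_j,\beta_j)=-\frac4{k_j},\qquad(\beta_j,\alpha)=\frac2{k_j}\quad\text{if $\alpha$ is attached to $j$},\tag{3.1}$$
all others being zero. In particular the odd roots are isotropic and mutually orthogonal. Let ${\mathfrak g}(A)$ be the contragredient superalgebra [18] defined by $A$.

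**Proposition 2.** *Every model (2.2), (2.4) is the non-abelian $N=1$ super-Toda system of the Cartan matrix (3.1), for the grading which counts odd simple roots.*

*Proof.* On ${\mathfrak g}_0=\bigoplus_jgl(2)$ take the invariant form $(x,y)=\sum_jk_j\langle x_j,y_j\rangle$. Let ${\mathfrak h}$ consist of the elements $x_j={\rm diag}(a_j,b_j)$. The only nonzero products of the coordinates in ${\mathfrak h}^*$ are $(a_j,b_j)=2/k_j$. Hence (3.1) is realized by
$$\beta_j=a_j-b_j,\qquad\alpha=b_j+b_l\ \text{ for an edge},\qquad\alpha=b_j\ \text{ for a leg}.$$

These vectors may be linearly dependent, which is handled as for loop algebras. Adjoining to ${\mathfrak h}$ a derivation and a dual central element for each simple root gives ${\mathfrak g}(A)$, up to an abelian summand. We then drop these derivations and set these central elements to zero. The resulting superalgebra ${\mathfrak g}$ has the root spaces of ${\mathfrak g}(A)$ and an invariant form extending the one above.

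The degree-zero part of ${\mathfrak g}$ is ${\mathfrak g}_0$. Its degree-one part ${\mathfrak g}_1$ is the sum of the irreducible ${\mathfrak g}_0$-modules with lowest weights $\alpha$. These are ${\bf C}^2\otimes{\bf C}^2$ for an edge and ${\bf C}^2$ for a leg. The form makes ${\mathfrak g}_{-1}$ dual to ${\mathfrak g}_1$.

Put $g=(q_1,\dots,q_r)$. The function
$$\langle q_j,q_l\rangle=\tfrac12\varepsilon^{ab}\varepsilon_{cd}\,(q_j)^c{}_a(q_l)^d{}_b$$
is a matrix element of $g$ in the edge module. The function $\langle c_j,q_j\rangle$ is a sum of ${\rm rank}\,c_j$ matrix elements in ${\bf C}^2$. There are therefore constant odd elements $F_\pm\in{\mathfrak g}_{\pm1}$ such that
$$W=(F_+,\,g^{-1}F_-g).$$
Varying with $\delta g=gx$ and using the invariance of the form, we find
$$\{F_+,g^{-1}F_-g\}_j=k_j^{-1}\,\bar q_j\nabla_jW .$$
Take the Lax pair
$$L_+=g^{-1}D_+g-F_+,\qquad L_-=g^{-1}F_-g .\tag{3.2}$$
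The terms of degree $-1$ in its curvature cancel identically, leaving
$$\{D_++L_+,D_-+L_-\}=D_-(g^{-1}D_+g)-\{F_+,g^{-1}F_-g\}.$$
This vanishes exactly when (2.2) holds. ∎

The simplest case is one vertex with two legs. The equation is $D_-(q^{-1}D_+q)=\bar qc$, the $N=4$ Liouville equation in $N=1$ superfields. Its Dynkin diagram is $\otimes\!-\!\bigcirc\!-\!\otimes$, so it is the super-Toda system of this presentation of $sl(2|2)$. This answers the second question of [4].

As for bosonic Toda systems, a formal Lax pair exists for every Cartan matrix. The usual algebraic criterion of integrability is *finite growth*: the dimensions of the components of ${\mathfrak g}(A)$ in the principal grading are polynomially bounded.

**Theorem.** *The superalgebra of an $N=4$ model has finite growth if and only if one of the following holds.*

*i) $\Gamma$ has two vertices and no legs. The levels are arbitrary.*

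*ii) All valencies are at most two, and $k_l=-k_j$ along every edge, except that $k_l=-k_j/2$ is also allowed when $l$ has valency one. Such a vertex $l$ is called a halved end.*

*The superalgebras are:*

| Graph | Superalgebra |
|---|---|
| case *i)* with $k_1\neq-k_2$ | $D(2,1;k_1/k_2)$ |
| path, no halved end | $sl(m\vert n)$ |
| path, one halved end | $osp(2m\vert2n)$ |
| path, two halved ends of equal levels | $osp(2m\vert2n)^{(1)}$ |
| path, two halved ends of opposite levels | $sl(2m\vert2n)^{(2)}$ |
| cycle with $2n\geq4$ vertices | $sl(2n\vert2n)^{(1)}$ |

*Proof.* We use the following result from Section 3 of [19]. If an indecomposable Cartan matrix without zero rows defines an algebra of finite growth, and the $i$-th simple root is even with $a_{ii}=2$, then $a_{ij}$ is a nonpositive integer for $j\ne i$.

Let $\gamma,\gamma'$ be positive even roots of ${\mathfrak g}(A)$ with nonzero squares, such that $\gamma-\gamma'$ has coefficients of both signs. Then $\gamma-\gamma'$ is not a root. Root vectors for $\pm\gamma,\pm\gamma'$, paired by the invariant form, therefore satisfy the Chevalley relations. They generate an algebra which maps onto the derived algebra of a contragredient Lie algebra of rank two. Finite growth of ${\mathfrak g}(A)$ thus requires
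$$2(\gamma,\gamma')/(\gamma,\gamma)\in\{0,-1,-2,\dots\}.\tag{3.3}$$

Suppose two odd roots $\alpha,\alpha'$ are attached to $j$. Together with $\beta_j$ they form an $sl(2|2)$ diagram, which has the even root
$$\gamma=\alpha+\beta_j+\alpha',\qquad(\gamma,\gamma)=4/k_j .$$
We apply (3.3) three times.

1. If a third odd root $\alpha''$ is attached to $j$, take $\gamma'=\alpha+\beta_j+\alpha''$. Then $(\gamma,\gamma')=4/k_j$ and the ratio in (3.3) equals $+2$. So all valencies are at most two.

2. If $\alpha$ is an edge from $j$ to $l$, take $\gamma'=\beta_l$. Then $(\gamma,\beta_l)=2/k_l$ and the ratio equals $k_j/k_l$. So $\rho=-k_j/k_l$ is a positive integer. If $l$ also has valency two, then $1/\rho$ is an integer as well, and $\rho=1$.

3. If $\rho\ne1$, the roots $\beta_j,\alpha,\beta_l$ form the diagram of $D(2,1;-\rho)$, which has the even root $\gamma'=\beta_j+2\alpha+\beta_l$. One finds
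$$(\gamma',\gamma')=\frac{4(1-\rho)}{k_j},\qquad(\gamma,\gamma')=\frac{4-2\rho}{k_j},\qquad\frac{2(\gamma,\gamma')}{(\gamma',\gamma')}=\frac{\rho-2}{\rho-1}.$$
The last number is positive for $\rho\ge3$. Hence $\rho=2$.

Outside case *i)*, every edge has an endpoint of valency at least two. So *ii)* is necessary.

Conversely, in case *i)* the matrix (3.1) is the distinguished Cartan matrix of $D(2,1;k_1/k_2)$, or of $sl(2|2)$ when $k_1=-k_2$. In case *ii)* the graph is a path or an even cycle. Introduce mutually orthogonal vectors with $\eta_j^2=\zeta_j^2=-2/k_j$, and put
$$\beta_j=\eta_j-\zeta_j,\qquad\alpha_{j,j+1}=\zeta_j-\eta_{j+1}.$$
A leg at the last vertex is $\zeta_r-\omega$, where $\omega$ is a new orthogonal vector with $\omega^2=2/k_r$. For a halved last vertex, keep only $\eta_r$, with $\eta_r^2=-1/k_r$, and set $\beta_r=2\eta_r$. The first vertex is treated by reflection.

These vectors reproduce (3.1), and all the basis vectors have the same square up to sign. We obtain the standard simple root systems of the superalgebras in the table, with the imaginary root added to one simple root in the affine cases. These superalgebras are finite-dimensional or affine, hence of finite growth [18, 20]. ∎

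In particular, the levels of a model of finite growth can all be positive only if there are at most two multiplets.

## 4 The affine $sl(2n|2n)^{(1)}$ lattices and their continuum limit

Take the cycle $j\in{\bf Z}/2n{\bf Z}$ with
$$k_j=K_{j,j+1}=s_j=t_j=(-1)^j,\qquad c_j=0 .$$
Then (2.2) is the lattice (1.1), which is $N=4$ supersymmetric by Proposition 1.

If the $q_j$ lie in a commutative subalgebra ${\bf C}\subset{\bf H}$, put $\bar q_jq_{j+1}=e^{-\phi_j}$. Adding the conjugate of (1.1) at $j$ to (1.1) at $j+1$ gives
$$D_+D_-\phi_j=e^{-\phi_{j+1}}-e^{-\phi_{j-1}} .$$
This is the $N=2$ lattice called *iia)* in [4].

The linear problem of (1.1) can be written explicitly. Its real part reads
$$D_-D_+\ln|q_j|^2=2\langle q_j,q_{j+1}\rangle-2\langle q_{j-1},q_j\rangle .$$
This is the compatibility condition for odd scalar potentials $\sigma_j$, $j\in{\bf Z}$, defined by
$$\sigma_{j+1}-\sigma_j=D_+\ln|q_j|^2,\qquad D_-\sigma_j=2\langle q_{j-1},q_j\rangle .\tag{4.1}$$
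Put $V_j=q_j^{-1}D_+q_j+\sigma_j$ and $M_j=\bar q_jq_{j+1}$. For two-component superfields $\psi_j$ of alternating parity, consider
$$(D_++V_j)\psi_j=\psi_{j-1},\qquad D_-\psi_j=M_j\psi_{j+1}.\tag{4.2}$$
The compatibility conditions are
$$D_+M_j=M_jV_{j+1}-V_jM_j,\qquad D_-V_j=M_j+M_{j-1}.\tag{4.3}$$
The first is an identity, since $D_+\bar q=(D_+\ln|q|^2-q^{-1}D_+q)\,\bar q$. The second is (1.1), since $\bar q_{j-1}q_j+\bar q_jq_{j-1}=2\langle q_{j-1},q_j\rangle$. Equations (4.3) are the $N=1$ non-abelian Toda lattice for $GL(2)$. Its $N=4$ supersymmetry becomes local in the variables $q_j$.

On the cycle, $\nu=\sum_{j=1}^{2n}\ln|q_j|^2$ satisfies $D_-D_+\nu=0$. So $\nu=\nu_++\nu_-$ with $D_\mp\nu_\pm=0$, and $\sigma_{j+2n}=\sigma_j+D_+\nu_+$. We may therefore impose
$$\psi_{j+2n}=\lambda\,e^{-\nu_+}\psi_j .$$
This makes (4.2) a linear system of size $(2n|2n)$ with spectral parameter $\lambda$.

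For the open chain, set $q_0=q_{r+1}=0$ and $\sigma_1=0$. With $T_j=D_++V_j$, equations (4.3) read
$$T_jM_j=M_jT_{j+1},\qquad\{D_-,T_j\}=M_j+M_{j-1}.$$
The graded commutator of $D_-$ with $T_1\cdots T_r$ then telescopes to zero, because $M_0=M_r=0$. The $r$ quaternionic coefficients of this operator are local currents annihilated by $D_-$, of spins $\frac12,1,\dots,\frac r2$.

We now pass to the limit $n\to\infty$. Let the even and odd sites sample two superfields $q(\tau)$ and $p(\tau)$ on ${\bf S}^1$, and absorb the lattice spacing into their normalization. With a prime denoting $\partial_\tau$, we obtain
$$D_-(q^{-1}D_+q)=\bar q\,p',\qquad D_-(p^{-1}D_+p)=\bar p\,q' .\tag{4.4}$$

The properties of (4.4) can be checked without reference to the limit. The system reads $P[q]=p'$, $P[p]=q'$. By (2.5) it is invariant under (2.3), with signs $+1$ for $q$ and $-1$ for $p$. Its action is
$$S=\int d\tau\,\Big(S_0[q]-S_0[p]-\int d^2x\,d^2\theta\,\langle q,p'\rangle\Big).$$

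For commuting complex $q,p$, the fields defined by $e^{-B}=\bar qp$ and $e^{-E}=\bar pq$ satisfy
$$D_+D_-B=\partial_\tau e^{-E},\qquad D_+D_-E=\partial_\tau e^{-B}.$$
This is the $N=2$ heavenly system of [3, 4]. Real $q,p$ give $B=E$ and the $N=1$ equation of [2].

To find the bosonic sector, replace $q$ by $q+\theta_+\theta_-f$, and likewise $p$. The left side of the first equation in (4.4) becomes $q^{-1}f-\theta_+\theta_-\partial_-(q^{-1}\partial_+q)$. So $f=|q|^2p'$, and
$$-\partial_-(q^{-1}\partial_+q)=|q|^2|p'|^2-|p|^2|q'|^2+(|p|^2\bar qq')' ,$$
together with the same equations for $q\leftrightarrow p$. Put $e^\varphi=|q|^2|p|^2$, and let $U$ be $q/|q|$ or $p/|p|$. The sum of the real parts and the imaginary parts give
$$\partial_+\partial_-\varphi+\partial_\tau^2e^\varphi=0,\qquad\partial_-(U^{-1}\partial_+U)+\partial_\tau(e^\varphi U^{-1}\partial_\tau U)=0 .$$
Thus (4.4) is an extension of the heavenly equation.

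It remains to give a Lax pair for (4.4). As in the $N=1$ dispersionless theory [21], we use a Poisson superalgebra. Take functions of $\lambda,\tau$ and four odd variables $\xi_0,\dots,\xi_3$, with $\partial_\mu=\partial/\partial\xi_\mu$ and
$$[f,g]=\lambda(\partial_\lambda f\,\partial_\tau g-\partial_\tau f\,\partial_\lambda g)+\sum_\mu(f\overleftarrow{\partial_\mu})(\partial_\mu g).$$
Superfield coefficients are written to the left of the $\xi$'s. Let $\Omega=\xi_0\xi_1\xi_2\xi_3$. For a quaternion $v$ put
$$\hat v=\sum_\mu v_\mu\xi_\mu,\qquad\tilde v=\sum_\mu v_\mu\partial_\mu\Omega .$$
For an imaginary quaternion $x$ put
$$\omega_{L}(x)=-x_1(\xi_0\xi_1+\xi_2\xi_3)+\text{cyclic},\qquad\omega_{R}(x)=-x_1(\xi_0\xi_1-\xi_2\xi_3)+\text{cyclic}.$$
The brackets with $\omega_L(x)$ and $\omega_R(x)$ act on both $\hat v$ and $\tilde v$ as $v\mapsto xv$ and $v\mapsto vx$, respectively. We also have
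$$\omega_L(x)\,\hat v=\widetilde{xv},\qquad\omega_R(x)\,\hat v=-\widetilde{vx},\qquad[\Omega,\hat v]=-\tilde v,\qquad[\Omega,\tilde v]=0 .$$

Set $X=q^{-1}D_+q$, $Y=p^{-1}D_+p$, $z=\bar qp$ and $w=\bar q'p-\bar qp'$. Let $\sigma$ be an odd potential with $\sigma'={\rm Re}(X+Y)$. The Lax pair is
$$L_+=\lambda\xi_0-{\cal V},\qquad L_-=\lambda^{-1}(\hat z+\tilde w),\tag{4.5}$$
$${\cal V}=\sigma-\omega_L({\rm Im}X)+\omega_R({\rm Im}Y)-{\rm Re}(X-Y)'\,\Omega .$$
By the rules above, the bracket with ${\cal V}$ acts on $L_-$ through
$$z\mapsto\bar Xz+zY,\qquad w\mapsto\bar Xw+wY+\bar X'z-zY' .$$
These expressions are $D_+z$ and $D_+w$. Hence $D_+L_-=[{\cal V},L_-]$ identically.

The zero-curvature equation thus reduces to $D_-{\cal V}=[\lambda\xi_0,L_-]$. Using $z'-w=2\bar qp'$ and $z'+w=2\bar q'p$, we compute
$$\begin{aligned}[\lambda\xi_0,L_-]&=(\partial_0+\xi_0\partial_\tau)(\hat z+\tilde w)\\&=\langle q,p\rangle-\omega_L({\rm Im}\,\bar qp')+\omega_R({\rm Im}\,\bar pq')-{\rm Re}(\bar qp'-\bar pq')'\,\Omega .\end{aligned}$$
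Comparison with $D_-{\cal V}$ gives three conditions.

- The quadratic terms give the imaginary parts of (4.4).
- The scalar term gives $D_-\sigma=\langle q,p\rangle$. Its compatibility with the definition of $\sigma$ is the sum of the real parts of (4.4).
- The $\Omega$ term gives the $\tau$-derivative of the difference of the real parts.

The integration function in the last condition is removed by $q\to e^\chi q$, $p\to e^{-\chi}p$ with $\chi'=0$, which leaves (4.5) unchanged. Up to this rescaling, zero curvature is equivalent to (4.4). This answers the first question of [4].

## 5 The ${\bf S}^1/{\bf Z}_2$ coset and the reduction to $(1+1)$ dimensions

The coset of [4] combines the reflection of the lattice with a reflection of $x_-$ and $\theta_-$. In the variables $q_j$ there is a coset which does not act on superspace. For even $n$ impose
$$q_{-j}=(-1)^jq_j .\tag{5.1}$$
Under (5.1) the right side of (1.1) at the site $-j$ becomes
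$$(-1)^j\bar q_j\big[(-1)^{j-1}q_{j-1}-(-1)^{j+1}q_{j+1}\big]=\bar q_j(q_{j+1}-q_{j-1}),$$
so the constraint is consistent. It commutes with (2.3), because the sites $j$ and $-j$ have the same type.

We are left with an $N=4$ lattice on the segment $0\le j\le n$, with boundary equations
$$D_-(q_0^{-1}D_+q_0)=2\bar q_0q_1,\qquad D_-(q_n^{-1}D_+q_n)=-2\bar q_nq_{n-1}.$$
Both ends are halved. This is the $osp(2n|2n)^{(1)}$ entry of the Theorem.

We may also restrict (4.4) to fields with $\partial_+=\partial_-=\partial_x$. All eight supercharges then square to the same translation. The resulting system in $(x,\tau)$ has $N=8$ supersymmetry in the counting used for the reductions of [4], which reached $N=4$.

## 6 Conclusions

The superalgebras $sl(2n|2n)^{(1)}$, $n\geq2$, support Toda lattices with local, off-shell $N=4$ supersymmetry, and these lattices have the $N=4$ heavenly equation (4.4) as their continuum limit. They are the cyclic members of a family which we have classified, and whose one-site member is the $N=4$ Liouville equation.

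The scope of the results should be kept in mind. The classification covers twisted multiplets with the kinetic terms (2.1) and the transformations (2.3), and it uses finite growth as the criterion of integrability. It says nothing about other $N=4$ multiplets or about nonlocal supersymmetries. Within this class, an indefinite kinetic term is unavoidable beyond two sites. The limit $n\to\infty$ is taken at the level of the equations, and convergence of solutions is not claimed.

The cyclic lattice contains the free superfield $\nu$, as conformal affine Toda theories do. Whether it has a massive reduction with local $N=4$ supersymmetry is left open, as is the quantization of these models.
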